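\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\partial}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the mesoscale Foldy-Lax approximation\\ for anisotropic inhomogeneities and perfect conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

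\begin{abstract}
Bouzekri and Sini derived the Foldy-Lax approximation of the electromagnetic far field for a cluster of particles of size $a$ and minimum distance $\delta=c_ra$, the particles being either anisotropic and penetrable or perfectly conducting. We give one short proof for both cases. Each problem is written as a volume integral equation on a subspace of $L^2$, whose static part is coercive. When the kernel is frozen at the positions of the particles, this equation reduces exactly to the Foldy-Lax system. Schur's test then gives both the invertibility of the system and the error estimate. At a fixed frequency the error is $O(c_r^{-7}+a\,c_r^{-3})$, with no logarithmic term. We also correct some coefficients in the original statements, in particular for conductors with handles.
\end{abstract}

\noindent\textbf{Keywords}: Maxwell equations, Small particles, Foldy-Lax approximation, Volume integral equations.
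\medskip

\noindent\textbf{AMS subject classification:} 35Q61, 78A45, 35J08.

\section{General setting and main results}

\subsection{General setting}

A particle much smaller than the wavelength scatters light, to leading order, like a pair of electric and magnetic dipoles. This observation goes back to Rayleigh, see \cite{DK}. For a cluster, Foldy \cite{Foldy} and Lax \cite{Lax} proposed to compute the point sources from a linear system in which each source is driven by the incident wave and by all the others. Justifications with a growing number of particles can be found in \cite{MMN,ChS} for scalar models.
\medskip

For the Maxwell system the interaction kernel behaves like $|x|^{-3}$, and summing its modulus over $N$ particles costs a factor $\ln N$. The first result of Bouzekri and Sini \cite{BS19}, on perfect conductors, therefore required $(\ln N)^{1/3}a/\delta$ to be small. In \cite{BS} they reached the mesoscale regime $\delta\sim a$, for anisotropic particles as well as for conductors.\footnote{All numbering and comments refer to the preprint \cite{BS}. We have not consulted the later journal article \cite{BS21}.} Their approximation is the starting point of the effective medium theory in \cite{CS}, and we know of no other proof of it. The argument of \cite{BS} has three stages: an a priori bound for the fields, the derivation of a perturbed algebraic system, and a separate stability analysis of that system. For conductors it also uses Maxwell layer potentials, Rellich identities and a Helmholtz decomposition of surface densities.
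\medskip

Here the three stages are replaced by a comparison of three operators acting on the same space: the exact volume operator $A_k$, its static version $A_0$, and a frozen version $\widetilde A$. Since $-\nabla\dv(-\Delta)^{-1}$ is an orthogonal projection, $A_0$ is uniformly invertible. The kernels of $A_k-A_0$ and $A_k-\widetilde A$ are bounded by the powers $|x|^{-1}$, $|x|^{-2}$ and $|x|^{-4}$, so the critical sum never occurs. Finally, the equation for $\widetilde A$ reduces to the Foldy-Lax system with no remainder. Perfect conductors are covered by the same argument: we set $\varepsilon_r=\infty$ and $\mu_r=0$, and restrict the equation to a suitable subspace.
\medskip

Several ingredients are known. The Lippmann-Schwinger equation, the positivity of its principal part and the counting argument are used in \cite{BS}, where the interactions between conductors are also rewritten as volume integrals. For the structure of the static volume operator see \cite{FP,CDS}, and see \cite{CLL} for its recent use with the Lax-Milgram lemma in a fixed anisotropic medium. Freezing the kernel is the idea behind the discrete dipole approximation \cite{PP}. The rule $\varepsilon_r=\infty$, $\mu_r=0$ and the influence of the genus of a conductor are classical in low frequency scattering, see \cite{DK,Werner}. What we add is the comparison in operator norm and the subspace that brings conductors within its scope.
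\medskip

The results are stated in the next subsection. Section 2 contains the comparison argument and the transmission problem, and Section 3 treats conductors. Two elementary estimates are proved in the Appendix.

\subsection{Main results}

Let $D=\bigcup_{m=1}^N D_m$ with $D_m=z_m+a\mathcal D_m$. The $\mathcal D_m$ are connected Lipschitz domains with uniformly bounded Lipschitz character, and $0\in\mathcal D_m\subset B(0,1/2)$. We assume that
\begin{equation}\label{geom}
\operatorname{dist}(D_m,D_j)\ge\delta=c_ra\quad(m\ne j),\qquad N\delta^3\le\ell^3 .
\end{equation}
For a cluster of diameter $d$ with $N\geq2$, one can take $\ell=3d$. The wave number is $k>0$, and the incident field is
\[
U^\inc=(E^\inc,H^\inc)=(p,\theta\times p)\,e^{ik\theta\cdot x},\qquad |p|=|\theta|=1,\quad p\cdot\theta=0 .
\]
The transmission problem is
\begin{equation}\label{P1}\tag{$\mathcal P_1$}
\curl E=ik\mu_rH,\qquad \curl H=-ik\varepsilon_rE\quad\text{in }\R^3 .
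\end{equation}
Here $\varepsilon_r$ and $\mu_r$ are measurable complex matrix functions, equal to $I$ outside $D$. For $\tau=\varepsilon_r,\mu_r$ we assume, with $c_->0$,
\begin{equation}\label{mat}
|\tau-I|\le c_\infty,\qquad \Re\bigl((\tau-I)\xi\cdot\bar\xi\bigr)\ge c_-|\xi|^2\quad(\xi\in\C^3),\quad\text{a.e. in }D .
\end{equation}
The perfectly conducting problem is
\begin{equation}\label{P2}\tag{$\mathcal P_2$}
\curl E=ikH,\qquad\curl H=-ikE\quad\text{in }\R^3\setminus\overline D,\qquad \nu\times E=0\quad\text{on }\p D,
\end{equation}
with $\nu$ the outward normal. A cavity in a conductor has no effect on the outer field, so in this case we take $\R^3\setminus\overline{D_m}$ connected. In both problems the fields are square integrable on bounded sets, and $(E,H)-U^\inc$ is radiating, i.e. satisfies the Silver-M\"uller condition. The far field is defined by
\[
(E-E^\inc)(x)=\frac{e^{ik|x|}}{|x|}\bigl(E^\infty(\hat x)+O(|x|^{-1})\bigr),\qquad \hat x=x/|x| .
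\]

Set $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$ and $\Pi_k=k^2\Phi_kI+\nabla\nabla\Phi_k$. Given invertible $3\times3$ tensors $\M_m^e,\M_m^h$, the \emph{Foldy-Lax system} for $(R_m,Q_m)_{m=1}^N$ is
\begin{equation}\label{FL}
\begin{aligned}
(\M_m^e)^{-1}R_m&=E^\inc(z_m)+\sum_{j\ne m}\bigl[\Pi_k(z_m-z_j)R_j+ik\nabla\Phi_k(z_m-z_j)\times Q_j\bigr],\\
(\M_m^h)^{-1}Q_m&=H^\inc(z_m)+\sum_{j\ne m}\bigl[\Pi_k(z_m-z_j)Q_j-ik\nabla\Phi_k(z_m-z_j)\times R_j\bigr].
\end{aligned}
\end{equation}
The corresponding far field is
\begin{equation}\label{FLfar}
E^\infty_{FL}(\hat x)=\frac{k^2}{4\pi}\sum_{m=1}^Ne^{-ik\hat x\cdot z_m}\bigl[\hat x\times(R_m\times\hat x)-\hat x\times Q_m\bigr].
\end{equation}
For $\tau$ satisfying \eqref{mat}, the polarization tensor $\M_m^\tau$ is defined by
\begin{equation}\label{pol}
\M^\tau_m\xi=\int_{D_m}(\tau-I)\nabla V_\xi,\qquad
V_\xi-\dv\int_{D_m}\Phi_0(\cdot-y)\,(\tau-I)\nabla V_\xi(y)\,dy=\xi\cdot(\cdot-z_m),
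\end{equation}
where the equation for $V_\xi$ is posed in $H^1(D_m)$.

\begin{theorem}\label{T1}
Assume \eqref{geom} and \eqref{mat}. There are constants $C_0,C$, depending only on $c_\infty$ and $c_-$, such that if
\begin{equation}\label{dil}
c_r\ge C_0(1+k\ell),
\end{equation}
then \eqref{P1} has a unique solution and the following statements hold.
\begin{itemize}
\item[(i)] Whether or not $\varepsilon_r,\mu_r$ are symmetric, the system \eqref{FL} with $\M_m^e=\M_m^{\varepsilon_r}$ and $\M_m^h=\M_m^{\mu_r}$ is invertible, and
\begin{equation}\label{err}
\sup_{|\hat x|=1}\bigl|E^\infty(\hat x)-E^\infty_{FL}(\hat x)\bigr|\le C\,\frac{k^2\ell^3}{c_r^3}\Bigl[\frac1{c_r^4}+ka\Bigr].
\end{equation}
\item[(ii)] If moreover $\varepsilon_r,\mu_r\in W^{1,\infty}(D)$, the tensors may be computed from the averages of $\varepsilon_r,\mu_r$ over each $D_m$. The system is again invertible, and \eqref{err} holds with $(k+1)a$ in place of $ka$. In this case $C$ also depends on the $W^{1,\infty}$ norms and on the Lipschitz character.
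\end{itemize}
\end{theorem}

For conductors, let $K^*\sigma(x)=\mathrm{p.v.}\int_{\p D_m}\nu(x)\cdot\nabla\Phi_0(x-y)\sigma(y)\,ds_y$ and
\begin{equation}\label{TP}
\mathcal T_m\xi=\int_{\p D_m}y\,\bigl[\tfrac12I+K^*\bigr]^{-1}(\nu\cdot\xi)\,ds_y,\qquad
\mathcal P_m\xi=\int_{\p D_m}y\,\bigl[-\tfrac12I+K^*\bigr]^{-1}(\nu\cdot\xi)\,ds_y .
\end{equation}
The inverses are taken on functions of mean zero. We say that $D_m$ has \emph{no handles} if every curl free field in $\R^3\setminus\overline{D_m}$ is a gradient. This is the case when $D_m$ is simply connected.

\begin{theorem}\label{T2}
Assume \eqref{geom}. Let $\M_m^e=\mathcal T_m$, and let $\M_m^h$ be the magnetic polarizability \eqref{var} of $D_m$, which equals $\mathcal P_m$ if $D_m$ has no handles. There are constants $C_0,C$, depending only on the Lipschitz character, such that under \eqref{dil} the problem \eqref{P2} has a unique solution, the system \eqref{FL} is invertible, and \eqref{err} holds.
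\end{theorem}

We compare these statements with Theorems 1.1 and 1.2 of \cite{BS}.
\begin{itemize}
\item The hypothesis written there as $c_r=O(|k|)$ is used as a lower bound $c_r\ge Ck$, with $k>1$ (Propositions 2.5 and 2.9, Theorem 3.7), together with $N\delta^3=O(1)$. This is \eqref{dil} with $\ell$ fixed.

\item The error in \cite{BS} is $O\bigl(k(2k+1)c_r^{-3}[c_r^{-4}+a|\ln(c_ra)|+a]\bigr)$, with an implied constant that depends on $k$ (see Proposition 2.8 there). Estimate \eqref{err} implies this bound, removes the logarithm and makes the dependence on $k$ explicit.

\item Apart from the normalizations of $H^\inc$ and of the kernel in \eqref{pol}, our formulas differ from the printed ones in four places.
\begin{itemize}
\item[(a)] The coefficient of $\hat x\times Q_m$ in \eqref{FLfar} is $(ik)^2/4\pi$ instead of $ik/4\pi$.
\item[(b)] In the non-symmetric case one matrix factor changes sides, see Remark \ref{Rsym}.
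\item[(c)] The tensor $\mathcal T_m$ goes with $E^\inc$ and $\mathcal P_m$ with $H^\inc$. This is the pairing in \cite{BS19} and in \cite[Proposition 3.10]{BS}, but it is reversed in \cite[Theorem 1.2]{BS}.
\item[(d)] The tensor $\mathcal P_m$ cannot be used for a ring, see Remark \ref{Rring}. Simple connectivity is assumed in \cite{BS19}, but it is not stated in \cite{BS}.
\end{itemize}
These changes are forced. For $N=1$ and $\delta=\ell=1$, the error \eqref{err} is $O(a^4)$ while the dipoles are of order $a^3$. The leading electric and magnetic terms are therefore determined, as the even and odd parts in $\hat x$ of the leading far field of a particle placed at the origin.
\end{itemize}

\section{Scattering by anisotropic inhomogeneities. Problem (\ref{P1})}

We write $\lesssim$ for an inequality with an absolute constant. From now on $c_r\ge4(1+k\ell)$. Put $B_m=B(z_m,a)$, $\Omega=\bigcup_mB_m$ and $r_{mj}=|z_m-z_j|$. By \eqref{geom},
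\begin{equation}\label{basic}
r_{mj}\ge\delta\ge4a\quad(m\neq j),\qquad ka\le k\ell/c_r\le1,\qquad|\Omega|\lesssim\ell^3c_r^{-3}.
\end{equation}
Densities on $\Omega$ are extended by zero, and $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(\R^3)$.

For $J=(P,M)\in L^2(\Omega)^3\times L^2(\Omega)^3$, set
\[
G_kJ=\begin{pmatrix}(k^2+\nabla\dv)\Phi_k*P+ik\curl\Phi_k*M\\ (k^2+\nabla\dv)\Phi_k*M-ik\curl\Phi_k*P\end{pmatrix},
\qquad
\G_k=\begin{pmatrix}\Pi_k&ik\nabla\Phi_k\times\\-ik\nabla\Phi_k\times&\Pi_k\end{pmatrix}.
\]
Thus $\G_k(x-y)$ is the kernel of $G_k$ for $x\neq y$. Recall that $-(\Delta+k^2)\Phi_k$ is the Dirac mass and that entire radiating solutions vanish \cite[Chapter 6]{CK}. Hence $(E,H)=G_kJ$ is the unique radiating $L^2_{loc}$ solution of
\begin{equation}\label{src}
\curl E=ik(H+M),\qquad\curl H=-ik(E+P)\quad\text{in }\R^3 .
\end{equation}
Its far field is
\begin{equation}\label{far}
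E^\infty[J](\hat x)=\frac{k^2}{4\pi}\int_\Omega e^{-ik\hat x\cdot y}\bigl[\hat x\times(P\times\hat x)-\hat x\times M\bigr]dy .
\end{equation}
At $k=0$ we have $G_0=-\diag(\Gamma,\Gamma)$, where $\Gamma F=-\nabla\dv\Phi_0*F$. The Fourier symbol of $\Gamma$ is $\zeta\zeta^T/|\zeta|^2$. So $\Gamma$ is the orthogonal projection of $L^2(\R^3)^3$ onto gradients, and $I-\Gamma$ is the projection onto divergence free fields.

\subsection{Anisotropic polarization tensor}\label{Spol}

Let $\tau$ satisfy \eqref{mat} and put $\chi=\tau-I$. Since $\Gamma\ge0$,
\begin{equation}\label{coer}
\Re\ip{(\chi^{-1}+\Gamma)F}{F}\ge c_-\|\chi^{-1}F\|^2\ge c_-c_\infty^{-2}\|F\|^2,\qquad F\in L^2(D)^3 .
\end{equation}
By the Lax-Milgram lemma, there is a unique $F_\xi\in L^2(D_m)^3$ with $(\chi^{-1}+\Gamma)F_\xi=\xi$ in $D_m$. The substitutions $F_\xi=\chi\nabla V_\xi$ and $V_\xi=\xi\cdot(\cdot-z_m)+\dv\Phi_0*F_\xi$ show that this equation is equivalent to the one in \eqref{pol}. Thus $\M_m^\tau$ is well defined and
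\begin{equation}\label{polF}
\M^\tau_m\xi=\int F_\xi .
\end{equation}

\subsection{Lippmann-Schwinger formulation and a priori estimates}

By \eqref{src}, a field $U=(E,H)$ solves \eqref{P1} if and only if $U=U^\inc+G_kJ$ with $J=((\varepsilon_r-I)E,(\mu_r-I)H)$. We write the resulting equation for $J$ in a form that will also serve for conductors.

For $s=e,h$, let $X_m^s$ be a closed subspace of $L^2(B_m)^3$, and let $\Lambda^s$ be a bounded matrix function. Put
\[
X_m=X_m^e\times X_m^h,\qquad X=\bigoplus_mX_m,\qquad\Lambda=\diag(\Lambda^e,\Lambda^h).
\]
Let $\pi_m$ be restriction to $B_m$ followed by orthogonal projection onto $X_m$, and let $\pi=\sum_m\pi_m$. We consider the equation
\begin{equation}\label{LS}
A_kJ:=\pi(\Lambda-G_k)J=\pi U^\inc,\qquad J\in X,
\end{equation}
under two hypotheses, required for $s=e,h$:
\begin{itemize}
\item[(H1)] there is $\gamma>0$ such that $|\ip{(\Lambda^s+\Gamma)F}{F}|\ge\gamma\|F\|^2$ for all $F\in\bigoplus_mX_m^s$;
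\item[(H2)] for each $m$, no nonzero constant vector is orthogonal to $X_m^s$.
\end{itemize}
Problem \eqref{P1} is equivalent to \eqref{LS} for the choice
\begin{equation}\label{choice1}
X_m^e=X_m^h=L^2(D_m)^3,\qquad\Lambda^e=(\varepsilon_r-I)^{-1},\quad\Lambda^h=(\mu_r-I)^{-1}\ \text{ in }D .
\end{equation}
In this case (H1) is \eqref{coer}, and (H2) is clear.

Return to the general setting, and let $T_m=\pi_m(\Lambda-G_0)|_{X_m}$ be the static operator of one particle. Both $A_0$ and $T_m$ are block diagonal with respect to $(e,h)$. By (H1) and the Lax-Milgram lemma applied to each block,
\begin{equation}\label{stat}
\|A_0^{-1}\|\le1/\gamma,\qquad\|T_m^{-1}\|\le1/\gamma .
\end{equation}
Define $\M_m=\diag(\M_m^e,\M_m^h)$ by
\begin{equation}\label{Mdef}
\M_m\xi=\int T_m^{-1}\pi_m\xi,\qquad\xi\in\C^6 .
\end{equation}
This matrix is invertible. Indeed, let $\xi\ne0$ lie in one of the two blocks. Then $F=T_m^{-1}\pi_m\xi\neq0$ by (H2), and $\xi\cdot\overline{\M_m\xi}=\ip{T_mF}{F}\ne0$ by (H1).

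\begin{proposition}\label{main}
Assume \eqref{geom}, (H1) and (H2). There are $C_0,C$, depending only on $\gamma$, such that under \eqref{dil}:
\begin{itemize}
\item $A_k$ is invertible and $\|A_k^{-1}\|\le2/\gamma$;
\item the system \eqref{FL} with the tensors \eqref{Mdef} is invertible;
\item \eqref{err} holds for $E^\infty=E^\infty[J]$, where $J$ solves \eqref{LS}.
\end{itemize}
\end{proposition}

For the proof we introduce the frozen operator $\widetilde A$ on $X$. With $J_m=J|_{B_m}$, it is given by
\begin{equation}\label{frozen}
(\widetilde AJ)_m=T_mJ_m-\pi_m\sum_{j\ne m}\G_k(z_m-z_j)\int J_j .
\end{equation}

\begin{lemma}\label{schur}
We have $\|A_k-A_0\|\lesssim k\ell/c_r$ and $\|A_k-\widetilde A\|\lesssim c_r^{-4}+ka$.
\end{lemma}

\begin{proof}
Each difference is an integral operator on $L^2(\Omega)^6$, restricted to $X$ and followed by $\pi$. We use Schur's test: if a kernel is bounded in norm by a symmetric function $g(x,y)$, the operator has norm at most $\sup_{x\in\Omega}\int_\Omega g(x,y)\,dy$.

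On $B_m\times B_m$, both kernels equal $(\G_0-\G_k)(x-y)$. By \eqref{K1}, this block contributes at most a constant times
\[
\int_{|y|<2a}\Bigl(\frac k{|y|^2}+\frac{k^2}{|y|}\Bigr)dy\lesssim ka .
\]

Now let $x\in B_m$ and $y\in B_j$ with $j\ne m$. The segment from $x-y$ to $z_m-z_j$ has length at most $2a$, so it stays at distance at least $r_{mj}/2$ from the origin. The first kernel is still $(\G_0-\G_k)(x-y)$. By \eqref{K1} and Lemma \ref{count}, these blocks contribute at most a constant times
\[
a^3\sum_{j\ne m}\Bigl(\frac k{r_{mj}^2}+\frac{k^2}{r_{mj}}\Bigr)\lesssim\frac{k\ell+(k\ell)^2}{c_r^3}.
\]
The second kernel is $\G_k(z_m-z_j)-\G_k(x-y)$. By the mean value inequality, \eqref{K2} and Lemma \ref{count}, its contribution is at most a constant times
\[
a^4\sum_{j\ne m}\Bigl(\frac1{r_{mj}^4}+\frac{k^3}{r_{mj}}\Bigr)\lesssim\frac1{c_r^4}+ka\,\frac{(k\ell)^2}{c_r^3}.
\]
Both claims now follow from $ka\le k\ell/c_r\le1$.
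\end{proof}

\subsection{Field approximation and the linear system}

\begin{proof}[Proof of Proposition \ref{main}]
Under \eqref{dil}, Lemma \ref{schur} gives $\|A_k-A_0\|+\|\widetilde A-A_0\|\lesssim1/C_0$. Choose $C_0\ge4$ so large that this sum is at most $\gamma/2$. By \eqref{stat} and a Neumann series, $A_k$ and $\widetilde A$ are invertible, with inverses of norm at most $2/\gamma$.

\emph{The linear system.} Take arbitrary $f_1,\dots,f_N\in\C^6$. Set $f=\sum_mf_m\ind{B_m}$, $\widetilde J=\widetilde A^{-1}\pi f$ and $W_m=\int\widetilde J_m$. By \eqref{frozen},
\[
\widetilde J_m=T_m^{-1}\pi_m\Bigl(f_m+\sum_{j\ne m}\G_k(z_m-z_j)W_j\Bigr).
\]
The expression in parentheses is a constant vector. Integrating and using \eqref{Mdef}, we get
\[
\M_m^{-1}W_m=f_m+\sum_{j\ne m}\G_k(z_m-z_j)W_j,\qquad m=1,\dots,N .
\]
This square system thus has a solution for all data $(f_m)$, so it is invertible. For $f_m=U^\inc(z_m)$ it is \eqref{FL}, with $W_m=(R_m,Q_m)$.

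\emph{The error.} For this choice of $f$ we have $\|f\|\lesssim|\Omega|^{1/2}$ and $\|U^\inc-f\|_{L^2(\Omega)}\lesssim ka|\Omega|^{1/2}$. In particular $\|\widetilde J\|\le C|\Omega|^{1/2}$. The identity
\[
A_k(J-\widetilde J)=\pi(U^\inc-f)+(\widetilde A-A_k)\widetilde J
\]
and Lemma \ref{schur} give $\|J-\widetilde J\|\le C(c_r^{-4}+ka)|\Omega|^{1/2}$. Formula \eqref{FLfar} is obtained from \eqref{far} on replacing $J$ by $\widetilde J$, and $e^{-ik\hat x\cdot y}$ by $e^{-ik\hat x\cdot z_m}$ in $B_m$. By the Cauchy-Schwarz inequality,
\[
\bigl|E^\infty[J]-E^\infty_{FL}\bigr|\lesssim k^2|\Omega|^{1/2}\bigl(\|J-\widetilde J\|+ka\|\widetilde J\|\bigr)\le Ck^2|\Omega|\,(c_r^{-4}+ka).
\]
In view of \eqref{basic}, this is \eqref{err}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Proposition \ref{main} with the choice \eqref{choice1}. By \eqref{polF}, the tensors \eqref{Mdef} are $\M_m^{\varepsilon_r}$ and $\M_m^{\mu_r}$. This proves unique solvability and (i).

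The averaged coefficients also satisfy \eqref{mat}, so (i) applies to them. Denote the corresponding objects by $\Lambda^\av$, $A_k^\av$ and $J^\av$. The oscillation of $\tau\in W^{1,\infty}(D_m)$ is at most $Ca\|\nabla\tau\|_\infty$, with $C$ depending on the Lipschitz character. The inverse contrasts are bounded by $1/c_-$. Hence $\|A_k-A_k^\av\|\le\|\Lambda-\Lambda^\av\|_\infty\le Ca$, and
\[
\|J-J^\av\|=\|A_k^{-1}(A_k^\av-A_k)J^\av\|\le Ca|\Omega|^{1/2}.
\]
By \eqref{far}, the two far fields differ by at most $Ck^2|\Omega|a$. This proves (ii).
\end{proof}

\begin{remark}\label{Rsym}
The tensor of \cite{BS} has entries $[\mathcal P^\tau]_{ij}=\int_{D_m}\nabla V_{e_i}\cdot\chi e_j$. Since $\Gamma$ is symmetric for the bilinear pairing, \eqref{polF} gives $\M_m^{\tau^T}=(\M_m^\tau)^T$. For symmetric $\tau$ it follows that $[\mathcal P^\tau]=\M_m^\tau$, so (i) concerns the same system as \cite{BS}. For constant $\tau$ it follows that $[\mathcal P^{\tau^T}]=\M_m^\tau\chi^{-1}\chi^T$, that is,
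\[
(\M_m^\tau)^{-1}=\chi^{-1}\chi^T[\mathcal P^{\tau^T}]^{-1}.
\]
The matrix printed in \cite{BS} for the non-symmetric case is $\chi^T[\mathcal P^{\tau^T}]^{-1}\chi^{-1}$. The two agree exactly when $\chi$ commutes with $\M_m^\tau$, as it does for a ball.
\end{remark}

\section{Scattering by perfect conductors. Problem (\ref{P2})}

\subsection{Preliminaries and notations}

We use three standard facts. The third is needed only to recognize the tensors \eqref{TP}.
\begin{itemize}
\item[(F1)] \emph{Extension.} If $u\in H^1(D_m)$, there is $\tilde u\in H_0^1(B(z_m,2a))$ with $\nabla\tilde u=\nabla u$ in $D_m$ and $\|\nabla\tilde u\|\le L\|\nabla u\|_{L^2(D_m)}$. The constant $L$ depends only on the Lipschitz character. The same holds with $B_m$ in place of $D_m$. (Rescale to $a=1$, subtract the mean, apply the Poincar\'e inequality \cite{BC} and the extension theorem \cite[Chapter VI]{Stein}, and cut off.)

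\item[(F2)] \emph{Vector potentials in a ball} \cite[Section 4]{CM}. If $w\in L^2(B_m)^3$ is divergence free in $B_m$, then $w=\curl\psi$ with $\psi\in H^1(B_m)^3$ and $\|\nabla\psi\|_{L^2(B_m)}\lesssim\|w\|$. If the zero extension of $w$ is divergence free in $\R^3$, one can take $\psi\in H_0^1(B_m)^3$.

\item[(F3)] \emph{Harmonic single layer} \cite{Verchota}. For $\sigma\in L^2(\p D_m)$, the potential $S\sigma=\int_{\p D_m}\Phi_0(\cdot-y)\sigma(y)\,ds_y$ satisfies $\p_\nu S\sigma|_\pm=(\mp\frac12I+K^*)\sigma$, where $+$ denotes the exterior side. Both operators $\pm\frac12I+K^*$ are invertible on the functions of mean zero.
\end{itemize}

Let
\[
Y_m=\bigl\{M\in L^2(B_m)^3:\ \curl M=0\text{ in }\R^3\setminus\overline{D_m}\bigr\},
\]
where $M$ is extended by zero, as always. These are the magnetizations whose current $\curl M$ is carried by the conductor. The space $Y_m$ is closed, and it contains $L^2(D_m)^3$ and $\nabla H_0^1(B_m)$. In \eqref{LS} we now choose
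\begin{equation}\label{choice2}
X_m^e=\{\ind{D_m}\nabla u:\ u\in H^1(D_m)\},\qquad X_m^h=Y_m\ominus\nabla H_0^1(B_m),\qquad\Lambda^e=0,\quad\Lambda^h=-I .
\end{equation}
The space $X_m^e$ is closed by the Poincar\'e inequality. The values of $\Lambda$ are those of \eqref{choice1} for $\varepsilon_r=\infty$ and $\mu_r=0$. Orthogonality to $\nabla H_0^1(B_m)$ means being divergence free in $B_m$. Therefore
\begin{equation}\label{orth}
\dv w=0\text{ in }B_m\quad\text{and}\quad w\perp X_m^h\qquad\Longrightarrow\qquad w\perp Y_m .
\end{equation}

\subsection{Existence and uniqueness of the solution}

\begin{lemma}\label{Lcoer}
The choice \eqref{choice2} satisfies (H1) and (H2), with $\gamma$ depending only on the Lipschitz character.
\end{lemma}

\begin{proof}
The two quantities to be bounded below in (H1) are $\|\Gamma P\|^2$ and $\|(I-\Gamma)M\|^2$. Note that the balls $B(z_m,2a)$ are disjoint.

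Let $P\in\bigoplus_mX_m^e$. Applying (F1) to each particle and summing, we obtain a gradient field $\widetilde P$ on $\R^3$ with $\widetilde P=P$ in $D$ and $\|\widetilde P\|\le L\|P\|$. Then
\[
\|P\|^2=\ip{P}{\widetilde P}=\ip{\Gamma P}{\widetilde P}\le L\|\Gamma P\|\,\|P\| .
\]
Let $M\in\bigoplus_mX_m^h$. By (F2), $M=\curl\psi_m$ in $B_m$. Extend the components of $\psi_m$ by (F1), and set $\widetilde M=\sum_m\curl\tilde\psi_m$. This field is divergence free in $\R^3$, equals $M$ in $\Omega$, and satisfies $\|\widetilde M\|\lesssim\|M\|$. Then
\[
\|M\|^2=\ip{M}{\widetilde M}=\ip{(I-\Gamma)M}{\widetilde M}\lesssim\|(I-\Gamma)M\|\,\|M\| .
\]
This proves (H1). For a constant vector $\xi$, the field $\ind{D_m}\xi$ belongs to both $X_m^e$ and $Y_m$. Together with \eqref{orth}, this gives (H2).
\end{proof}

\begin{lemma}\label{Lpec}
Let $J=(P,M)$ solve \eqref{LS} with the choice \eqref{choice2}, and put $(E,H)=U^\inc+G_kJ$. Then $(E,H+M)$ is the unique solution of \eqref{P2}. In particular, the far field of that solution is $E^\infty[J]$.
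\end{lemma}

\begin{proof}
Equation \eqref{LS} says that $E\perp X_m^e$ and $H+M\perp X_m^h$ for every $m$. The pair $(E,H)$ satisfies \eqref{src}, so $\curl E=ik(H+M)$. By \eqref{orth}, $\curl E\perp Y_m$.

Since $E\perp X_m^e$, the field $\ind{D_m}E$ is divergence free in $\R^3$. By (F2) it equals $\curl\psi$ for some $\psi\in H_0^1(B_m)^3$. This $\psi$ belongs to $Y_m$, and therefore
\[
\int_{D_m}|E|^2=\ip{E}{\curl\psi}=\ip{\curl E}{\psi}=0 .
\]
So $E=0$ in $D$. As $E$ and $\curl E$ belong to $L^2_{loc}(\R^3)^3$, the exterior trace $\nu\times E$ vanishes too.

Outside $\overline D$ we have $P=0$ and $\curl M=0$, so \eqref{src} gives the equations of \eqref{P2} for $(E,H+M)$. The radiation condition holds because $M$ has compact support. Uniqueness is the usual consequence of Green's formula and Rellich's lemma \cite[Chapter 6]{CK}.
\end{proof}

\subsection{The tensors and the field approximation}

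Let $\M_m^e,\M_m^h$ be the tensors \eqref{Mdef} for the choice \eqref{choice2}. They are real and symmetric, because $T_m$ is self-adjoint and commutes with complex conjugation. For $\xi\in\R^3$ we have $\M_m^e\xi=\int P$ and $\M_m^h\xi=\int M$, where $P\in X_m^e$ and $M\in X_m^h$ are determined by
\begin{equation}\label{cell}
\Gamma P-\xi\perp X_m^e,\qquad(\Gamma-I)M-\xi\perp Y_m .
\end{equation}
Here we have used \eqref{orth}. Adding an element of $\nabla H_0^1(B_m)$ to $M$ changes neither $(\Gamma-I)M$ nor $\int M$, so any solution $M\in Y_m$ may be used. The second condition in \eqref{cell} is the Euler equation of a convex problem, and it gives
\begin{equation}\label{var}
\xi\cdot\M_m^h\xi=\min\Bigl\{\|(I-\Gamma)M\|^2+2\,\xi\cdot\!\int M:\ M\in Y_m\text{ real}\Bigr\}.
\end{equation}
This is the energy minimization over the currents carried by $\overline{D_m}$ which defines the magnetic polarizability.

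\begin{lemma}\label{Lten}
We have $\M_m^e=\mathcal T_m$. If $D_m$ has no handles, then $\M_m^h=\mathcal P_m$.
\end{lemma}

\begin{proof}
Let $\sigma\in L^2(\p D_m)$ have mean zero. Let $v$ be harmonic in $D_m$ with $\p_\nu v|_-=\sigma$, and put $F^\sigma=\ind{D_m}\nabla v\in X_m^e\subset Y_m$. Then $\dv F^\sigma=-\sigma\,ds$, and hence
\begin{equation}\label{Fs}
\Gamma F^\sigma=\nabla S\sigma,\qquad\int F^\sigma=\int_{\p D_m}y\,\sigma\,ds_y .
\end{equation}

Take first $\sigma=[\frac12I+K^*]^{-1}(\nu\cdot\xi)$. By (F3) and uniqueness for the interior Neumann problem, $\nabla S\sigma=\xi$ in $D_m$. So $P=F^\sigma$ solves \eqref{cell}, and $\M_m^e\xi=\mathcal T_m\xi$.

Take next $\sigma=[-\frac12I+K^*]^{-1}(\nu\cdot\xi)$, and put $v=S\sigma-\xi\cdot x$ on $\R^3$. By (F3), $\p_\nu v|_+=0$ and $\p_\nu v|_-=\sigma$. Thus $F^\sigma=\ind{D_m}\nabla v$, and \eqref{Fs} gives
\begin{equation}\label{b}
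(\Gamma-I)F^\sigma-\xi=b,\qquad b:=\ind{\R^3\setminus D_m}\nabla v .
\end{equation}
If $D_m$ has no handles, every element of $Y_m$ equals $\nabla\phi$ outside $\overline{D_m}$, for some $\phi\in H^1(\R^3\setminus\overline{D_m})$ vanishing outside $B_m$. Green's formula and $\p_\nu v|_+=0$ then give $b\perp Y_m$. So $M=F^\sigma$ solves \eqref{cell}, and $\M_m^h\xi=\mathcal P_m\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{Lcoer}, Proposition \ref{main} applies to \eqref{choice2}. Lemma \ref{Lpec} identifies the far field, and \eqref{var} and Lemma \ref{Lten} identify the tensors.
\end{proof}

\begin{remark}\label{Rring}
For a ring, $\M_m^h\ne\mathcal P_m$. Let $D_m$ be a solid torus of revolution about the $x_3$-axis, symmetric with respect to the plane $x_3=0$. Take $\xi=e_3$, and let $\sigma,v,b$ be as in \eqref{b}. The function $v$ is odd in $x_3$, satisfies $\p_\nu v|_+=0$, and equals $-x_3+o(1)$ at infinity. By the maximum principle and Hopf's lemma, $v<0$ in the upper half of the exterior, and $\p_3v<0$ on the flat disc spanning the hole.

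Let $Z$ be a short coaxial cylinder, symmetric in $x_3$, whose lateral boundary lies inside the torus. Then $\ind Ze_3\in Y_m$. The divergence free field $b$ has the same negative flux through all horizontal sections of $Z$, so $\ip{b}{\ind Ze_3}<0$. By \eqref{b}, $F^\sigma$ is therefore not a minimizer in \eqref{var}. Since $b\perp F^\sigma$, the functional takes the value $e_3\cdot\mathcal P_me_3$ at $F^\sigma$. Hence $e_3\cdot\M_m^he_3<e_3\cdot\mathcal P_me_3$.
\end{remark}

\appendix
\section{Appendix}

\subsection{Green function estimates}

\begin{lemma}
The operator $G_k-G_0$ is convolution with the locally integrable function $\G_k-\G_0$. With $r=|x|>0$,
\begin{align}
|\G_k(x)-\G_0(x)|&\lesssim kr^{-2}+k^2r^{-1},\label{K1}\\
|\nabla\G_k(x)|&\lesssim r^{-4}+k^3r^{-1}.\label{K2}
\end{align}
\end{lemma}

\begin{proof}
Leibniz's rule gives $|\nabla^n\Phi_k|\lesssim r^{-1}(r^{-1}+k)^n$ for $n\le3$. Hence $|\nabla\G_k|\lesssim r^{-1}(r^{-1}+k)^3$, which implies \eqref{K2}. It also shows that the terms $k^2\Phi_k$ and $k\nabla\Phi_k$ satisfy the bound in \eqref{K1}.

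The remaining term is the Hessian of $g=\Phi_k-\Phi_0=(e^{ikr}-1)\Phi_0$. Using $|e^{ikr}-1|\le kr$ in Leibniz's rule, we find
\[
|g|\lesssim k,\qquad|\nabla g|\lesssim kr^{-1},\qquad|\nabla^2g|\lesssim kr^{-2}+k^2r^{-1}.
\]
The last bound completes \eqref{K1}. The first two show that the distributional Hessian of $g$ has no singular part at the origin.
\end{proof}

\subsection{Counting lemma}

\begin{lemma}\label{count}
Under \eqref{geom} we have, for every $m$,
\[
\sum_{j\ne m}r_{mj}^{-q}\lesssim\delta^{-3}\ell^{3-q}\quad(q=1,2),\qquad\sum_{j\ne m}r_{mj}^{-4}\lesssim\delta^{-4}.
\]
\end{lemma}

\begin{proof}
Let $\rho_n\ge\delta$ be the distance from $z_m$ to its $n$-th nearest neighbour. The ball $B(z_m,3\rho_n/2)$ contains $n$ disjoint balls of radius $\delta/2$, so $\rho_n\ge\delta n^{1/3}/3$. Each sum is therefore at most $(3/\delta)^q\sum_{n\le N}n^{-q/3}$. The last sum is bounded for $q=4$, and it is $\lesssim N^{1-q/3}\le(\ell/\delta)^{3-q}$ for $q=1,2$.
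\end{proof}

\end{document}
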